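\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{con}[equation]{Convention}
\newtheorem{exa}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\DTM}{DTM}
\DeclareMathOperator{\dtm}{DTM_{gm}}
\DeclareMathOperator{\Hm}{H}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spc}{Spc}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\reet}{Re}
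\newcommand{\D}{\mathrm{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\pib}{\pi^{\bullet,\bullet}}
\newcommand{\KM}{K^{\mathrm{M}}}

\begin{document}

\title{Smashing and localizing ideals of Tate motives over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the telescope conjecture for integral Tate motives over every field, and we list the smashing ideals. The tt-spectrum classifies all localizing ideals only if the field has finite transcendence degree and countably many orderings, so in particular not over $\mathbb{C}$. These two conditions suffice for torsion motives. They suffice for all Tate motives under a boundedness hypothesis which is known for global fields and for $\overline{\Q}(t)$.
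\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Tate twists $\Z(n)$ over a field $\F$ generate a localizing subcategory $\DTM(\F,\Z)$ of Voevodsky's motives, with compact part $\dtm(\F,\Z)$. Tensor triangular geometry attaches three classification problems to it, each containing the previous one: that of the thick tensor ideals (\emph{tt-ideals}) of compact objects, that of the smashing ideals, and that of all localizing ideals. The \emph{telescope conjecture} says that the first two have the same answer. \emph{Stratification} says that the third is answered by the subsets of Balmer's tt-spectrum \cite{Bal,BHS}. Neither is a formal consequence of knowing the spectrum. The telescope conjecture already fails for some commutative rings \cite{Kel}.

Building on Peter's work with rational coefficients \cite{Pet}, Gallauer solved the first problem, with the exponential characteristic inverted, for algebraically closed fields whose rational motivic cohomology in positive weights is concentrated in degree one \cite[8.6, 9.5]{Gal}. Balmer and Gallauer treated real closed fields \cite{BG}. Recently Schemeil and Sparks determined the spectrum with $\Z/\ell$-coefficients over every field of characteristic different from $\ell$. They deduced the integral spectrum away from the characteristic, assuming that the rational spectrum is a point \cite{SS}. For the fields of \cite{Gal}, such as $\overline{\Q}$, Rubinstein proved stratification and derived the telescope conjecture from it. He expected both to hold over $\mathbb{C}$ as well \cite[\S1]{Rub}.

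Here we solve the second problem over all fields. Let $p\geq0$ be the characteristic of $\F$, and let $O$ be its profinite space of orderings. Let $X$ be the following partially ordered set, in which specializations go upward.
\[
\xymatrix@R=1.3em@C=1.3em{
 & \m_2 & \cdots & \m_\ell & \cdots & \m_p\\
\m_\alpha \ar@{-}[ur] & \e_2\ar@{-}[u] & \cdots & \e_\ell\ar@{-}[u] & \cdots & \\
\e_\alpha \ar@{-}[u]\ar@{-}[ur] & & & \m_0 \ar@{-}[ull]\ar@{-}[u]\ar@{-}@/_1.2pc/[uurr] & & }
\]
There is a pair $\e_\ell,\m_\ell$ for each prime $\ell\neq p$, a pair $\e_\alpha,\m_\alpha$ of \emph{real points} for each $\alpha\in O$, and the extra point $\m_p$ if $p>0$. Call $V\subset X$ \emph{admissible} if it is stable under specialization and the sets $\{\alpha\mid\e_\alpha\in V\}$ and $\{\alpha\mid\m_\alpha\in V\}$ are open in $O$. We prove the following (Theorem~\ref{telescope} and Corollary~\ref{primes}).

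\begin{introthm}\label{intro-telescope}
Let $\F$ be any field. Every smashing ideal of $\DTM(\F,\Z)$ is generated by compact objects. The smashing ideals, and hence the tt-ideals of $\dtm(\F,\Z)$, correspond bijectively to the admissible subsets of $X$. The tt-spectrum is $X$, and its Thomason subsets are the admissible ones.
\end{introthm}

This cannot be deduced from stratification, which fails for most fields (Theorems~\ref{failure} and~\ref{success}). Transcendence degrees are taken over the prime field, and countable sets may be finite or empty.

\begin{introthm}\label{intro-localizing}
Let $\F$ be any field.
\begin{enumerate}
\item If $\DTM(\F,\Z)$ is stratified, then $\F$ has finite transcendence degree and countably many orderings. If the transcendence degree is infinite, there are exactly $2^{2^{|\F|}}$ Bousfield classes.
\item If $\F$ has finite transcendence degree and countably many orderings, then the localizing ideals of $\DTM(\F,\Z)$ correspond bijectively to the pairs formed by a subset of $X\setminus\{\m_0\}$ and a localizing ideal of $\DTM(\F,\Q)$.
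\item If in addition the rational motivic cohomology of $\F$ in positive weights is concentrated in degrees $1,\dots,N$ for some $N$, then $\DTM(\F,\Z)$ is stratified.
\end{enumerate}
\end{introthm}

Over $\mathbb{C}$, therefore, one half of Rubinstein's expectation is true and the other is false. For subfields of $\overline{\Q}(t)$ the criterion is unconditional: stratification holds exactly when there are countably many orderings. Beilinson's conjectures predict the hypothesis in (3) for every field of finite transcendence degree, and so they imply that the necessary conditions in (1) are sufficient. We have not been able to prove this sufficiency unconditionally.

The proofs rest on a residue algebra $\kappa_x$ for each $x\in X$, and on two properties of the fiber of its unit. The first is that the tensor powers of this fiber tend to zero. It plays the role of Krull's intersection theorem, in the spirit of the approaches to the telescope conjecture by Krause \cite{Kra} and Hrbek \cite{Hrb}. The second is that its compact approximations are tensor nilpotent. With finite coefficients this comes from cohomological dimension; closely related statements are in \cite{BG,SS}. With rational coefficients we adapt the theorem of Voevodsky and Voisin on algebraically trivial cycles \cite{Voe1,Voi}, in the form given to it by Kimura \cite{Kim}. Any exponent of nilpotence will do for Theorem~\ref{intro-telescope}, whereas our proof of stratification uses a uniform one.

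\section{Conventions}

A \emph{big tt-category} is a compactly generated, stable, presentably symmetric monoidal $\infty$-category whose compact objects are the dualizable ones. Hom groups are those of the homotopy category. Algebras are commutative, and the modules over an algebra $A$ form a big tt-category $\Mod(A)$.

A morphism $g$ is \emph{nilpotent} if $g^{\otimes n}=0$ for some $n$. It is a \emph{phantom} if its composite with every morphism from a compact object vanishes. Every object is a filtered colimit of dualizable ones, so the tensor product of a phantom with any object is a phantom.

A localizing ideal is \emph{smashing} if its localization functor preserves sums. Smashing ideals correspond to \emph{idempotent triangles}
\[
e\xrightarrow{\varepsilon}\one\xrightarrow{\eta}f,\qquad e\otimes f=0,
\]
the ideal being generated by $e$ and equal to the kernel of $f\otimes-$ \cite[\S3]{BF}. The ideal of $e$ is contained in that of $e'$ if and only if $e\otimes f'=0$. A tt-ideal of compact objects generates a smashing ideal, and is recovered as its compact part \cite{Nee1}, \cite[\S4]{BF}. The \emph{Bousfield class} of an object $t$ is the localizing ideal $\{u\mid t\otimes u=0\}$.

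\section{Triangulated category of Tate motives}

Our references for motives are \cite{CD1,CD2}. Write $\T=\DTM(\F,\Z)$, a big tt-category. We view $R=\Q$ or $\Z/n$ as an algebra in $\T$, so that $\Mod(R)=\DTM(\F,R)$. The groups
\[
\pi^{m,n}(t)=\hom_\T(\Z,t(n)[m])
\]
detect whether $t$ is zero, and $\pi^{m,n}(R)$ is the motivic cohomology group $\Hm^{m,n}(\F,R)$. We use the following known facts; see also \cite[\S\S3, 4, 6, 7]{Gal}.
\begin{enumerate}
\item[(M1)] $\Hm^{m,n}(\F,R)$ vanishes if $n<0$ or $m>n$. In weight $0$ it is $R$, placed in degree $0$, and $\Hm^{n,n}(\F,R)=\KM_n(\F)\otimes R$. These are higher Chow groups, so they have at most $\max(|\F|,\aleph_0)$ elements.
\item[(M2)] For a prime $\ell\neq p$, the map $\Hm^{m,n}(\F,\Z/\ell)\to\Hm^m(G_\F,\mu_\ell^{\otimes n})$ to Galois cohomology is bijective if $m\leq n$ \cite{Voe2}.
\item[(M3)] If $p>0$, then $\Hm^{m,n}(\F,\Z/p)$ vanishes for $m\neq n$ and embeds in $\Omega^n_\F$ for $m=n$ \cite{GL,BK}.
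\item[(M4)] Let $\F$ have finite transcendence degree and $\ell\neq p$. Then $G_\F$ has finite $\ell$-cohomological dimension if $\ell$ is odd or $\sqrt{-1}\in\F$ \cite[II.4]{Ser}.
\item[(M5)] If $\F$ is a filtered union of subfields, or of smooth algebras over a subfield, then its motivic cohomology is the corresponding colimit. Hence finite iterated extensions of shifted Tate twists, and morphisms between them, are defined at a finite stage \cite[\S\S4.3, 11.1]{CD1}.
\end{enumerate}

An element $a\in\F^\times$ gives a morphism $\{a\}:\Z\to\Z(1)[1]$. Put $\rho=\{-1\}$, so that $2\rho=0$. The sets $\{\alpha\mid a_1,\dots,a_r>_\alpha0\}$ are clopen and form a basis of $O$. Let $\Lambda$ be the ring of continuous functions $O\to\Z/2$.
\begin{enumerate}
\item[(M6)] There is an isomorphism $(\KM_\bullet(\F)/2)[\rho^{-1}]\cong\Lambda[\rho^{\pm1}]$. It sends $\{a\}$ to $\rho$ times the characteristic function of $\{\alpha\mid a<_\alpha0\}$. This follows from (M2) and \cite{Ara}; see also \cite[\S7]{Sch}.
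\end{enumerate}
In particular, the algebra $\Z/\ell[\rho^{-1}]$ is zero unless $\ell=2$ and $O\neq\emptyset$.

For $\ell\neq p$, the trivialization of $\mu_\ell^{\otimes(\ell-1)}$ defines a Bott element $\beta\in\Hm^{0,\ell-1}(\F,\Z/\ell)$. For a $\Z/\ell$-module $M$ we write $M/\beta$ for the cone of $\beta:M(1-\ell)\to M$. Put $E_\ell=\Z/\ell[\beta^{-1}]$. By (M2), $\pi^{m,n}(E_\ell)=\Hm^m(G_\F,\mu_\ell^{\otimes n})$ for all $m,n$. It follows that the \'etale realization
\begin{equation}\label{realization}
\reet:\Mod(E_\ell)\to\D(G_\F,\Z/\ell)
\end{equation}
is fully faithful on compact objects. It sends them to bounded complexes with finite cohomology.

\begin{rmk}\label{two-tensors}
For $\Z/\ell$-modules $M,N$, the vanishing of $M\otimes_\Z N$ is equivalent to that of $M\otimes_{\Z/\ell}N$. Indeed, the bimodule $\Z/\ell\otimes_\Z\Z/\ell$ is an extension of $\Z/\ell$ by $\Z/\ell[1]$, so the first product is built from two shifts of the second. Conversely, the bar construction builds the second from the objects $M\otimes_\Z N\otimes_\Z(\Z/\ell)^{\otimes i}$.
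\end{rmk}

\section{Residue algebras}

We need three constructions.

First, let $\T^{\leq n}$ be the localizing subcategory generated by the $\Z(j)$ with $j\leq n$. By (M1),
\begin{equation}\label{weights}
\hom(\Z(j)[i],\T^{\leq n})=0\qquad\text{for }j>n\text{ and all }i.
\end{equation}
The category $\T^{\leq0}$ is symmetric monoidal, and $\T^{\leq-1}$ is an ideal in it. Localizing the unit at this ideal gives an algebra $W$ and a triangle $I\to\Z\to W$ with $I\in\T^{\leq-1}$. By construction $\pi^{\bullet,n}(W)=0$ for $n>0$. By \eqref{weights} and (M1), $\pib(W)$ is then $\Z$, placed in bidegree $(0,0)$.

Second, compose \eqref{realization} with the functor to $\D(\Z/\ell)$ which forgets the Galois action. The right adjoint of this composite sends the unit to an $E_\ell$-algebra $\overline{E}_\ell$. We have $\pib(\overline{E}_\ell)=\Z/\ell[u^{\pm1}]$ with $u$ of bidegree $(0,1)$. By the projection formula, $t\otimes\overline{E}_\ell=0$ if and only if the mod-$\ell$ \'etale realization of $t\in\T$ vanishes.

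Third, suppose $O\neq\emptyset$ and put $B=\Z/2[\rho^{-1}]$. By (M1), (M2) and (M6), we have $\pib(B)=\Lambda[\rho^{\pm1},\beta]$. Each clopen $U\subset O$ cuts out a direct factor $B_U$ of $B$. The algebra $B_\alpha=\varinjlim_{U\ni\alpha}B_U$ has $\pib(B_\alpha)=\Z/2[\rho^{\pm1},\beta]$.

The objects $B_U/\beta$ and $B_\alpha/\beta$ are algebras too, because $(\Z/2)/\beta$ is a $\Z/2$-algebra. To see this, consider the t-structure on $\T$ whose connective part is generated by the $\Z(n)[n]$, $n\in\Z$. It is compatible with the tensor product. The object $\Z/2(-1)$ is $1$-connective, and $\pi^{m,n}((\Z/2)/\beta)=0$ for $m\neq n$. Thus $(\Z/2)/\beta$ is the $0$-truncation of the connective algebra $\Z/2$, and \cite[2.2.1.10]{Lur} applies.

To each $x\in X$ we now attach an algebra $A_x$, an $A_x$-algebra $\kappa_x$, and a compact $A_x$-module $\Gamma_x$. In the table, $\ell\neq p$.
\[
\renewcommand{\arraystretch}{1.2}
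\begin{array}{c|c|c|c|c}
x&A_x&\kappa_x&\pib(\kappa_x)&\Gamma_x\\\hline
\m_0&\Q&W\otimes\Q&\Q&\Q\\
\m_p\ (p>0)&\Z/p&W\otimes\Z/p&\Z/p&\Z/p\\
\m_\ell&\Z/\ell&W\otimes\Z/\ell&\Z/\ell&(\Z/\ell)/\beta\otimes\cone(\rho)\\
\e_\ell&E_\ell&\overline{E}_\ell&\Z/\ell[u^{\pm1}]&E_\ell\otimes\cone(\rho)\\
\m_\alpha&B_\alpha&B_\alpha/\beta&\Z/2[\rho^{\pm1}]&\kappa_x\\
\e_\alpha&B_\alpha[\beta^{-1}]&B_\alpha[\beta^{-1}]&\Z/2[\rho^{\pm1},\beta^{\pm1}]&\kappa_x
\end{array}
\]
Each $\pib(\kappa_x)$ is a bigraded field, so every $\kappa_x$-module is a sum of shifts and twists of $\kappa_x$. Consequently the support
\[
\Supp(t)=\{x\in X\mid t\otimes\kappa_x\neq0\}
\]
satisfies $\Supp(t\otimes t')=\Supp(t)\cap\Supp(t')$. For an idempotent triangle, $\Supp(e)$ and $\Supp(f)$ are therefore complementary. The support of an ideal is the union of the supports of its objects, or equivalently of any set of generators.

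\begin{exa}\label{basic}
The image of $\{a\}$ in $\pib(\kappa_x)$ is nonzero exactly when $x$ is a real point at which $a$ is negative. Together with Remark~\ref{two-tensors}, this gives the following supports of compact objects. Here $K=\cone\{a_1\}\otimes\dots\otimes\cone\{a_r\}$ and $U=\{\alpha\mid a_1,\dots,a_r>_\alpha0\}$, and the last two rows are used only if $O\neq\emptyset$.
\[
\begin{array}{l|l}
\cone(\rho)&\text{all points which are not real}\\
\Z/p\quad(p>0)&\{\m_p\}\\
\Z/\ell\otimes\cone(\rho)&\{\e_\ell,\m_\ell\}\\
(\Z/\ell)/\beta\otimes\cone(\rho)&\{\m_\ell\}\\
\Z/2\otimes K&\{\e_2,\m_2\}\cup\{\e_\alpha,\m_\alpha\mid\alpha\in U\}\\
(\Z/2)/\beta\otimes K&\{\m_2\}\cup\{\m_\alpha\mid\alpha\in U\}
\end{array}
\]
We call these objects and subsets \emph{basic}. The admissible subsets are exactly the unions of basic subsets. Given two distinct points, some basic subset contains just one of them. It follows that $\kappa_x\otimes\kappa_y=0$ for $x\neq y$.
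\end{exa}

\begin{lem}\label{conservative}
If $t\otimes\Gamma_x=0$ for all $x\in X$, then $t=0$.
\end{lem}
\begin{proof}
As $t\otimes\Q=0$, it suffices to show that $t\otimes\Z/\ell=0$ for all primes $\ell$. For $\ell=p$ this is assumed. Otherwise, $\beta$ acts invertibly on $t\otimes\Z/\ell\otimes\cone(\rho)$, and inverting $\beta$ kills this object. So the object is zero, and $t\otimes\Z/\ell=t\otimes\Z/\ell[\rho^{-1}]$. It remains to see that $t\otimes B=0$ when $O\neq\emptyset$. The same argument with $\beta$ gives $t\otimes B_\alpha=0$ for all $\alpha$. The groups $\pib(t\otimes B_\alpha)$ are the localizations of the $\Lambda$-module $\pib(t\otimes B)$ at all the primes of $\Lambda$, so this module is zero.
\end{proof}

\begin{con}
We denote by $\xi_x:I_x\to A_x$ the fiber of $A_x\to\kappa_x$. A morphism $g:d\to A_x$ of $A_x$-modules is \emph{$x$-null} if $d$ is compact and $g$ factors through $\xi_x$. Tensor products involving $\xi_x$ or $g$ are formed in $\Mod(A_x)$. An $R$-module is \emph{negative} if it is a finite iterated extension of objects $R(j)[i]$ with $j<0$.
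\end{con}

\begin{lem}\label{shape}
Let $g:d\to A_x$ be $x$-null.
\begin{enumerate}
\item If $x$ is $\m_0$, $\m_p$ or $\m_\ell$, then $g$ factors through a negative $A_x$-module.
\item If $x=\e_\ell$, then $\reet(g)$ factors through the truncation $\tau^{\geq1}\reet(d)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the module $I_x=I\otimes A_x$ is a filtered colimit of negative modules. In (2), by adjunction $\reet(g)$ becomes zero when the Galois action is forgotten. So it is zero on $\Hm^0$, which means that its restriction to $\tau^{\leq0}\reet(d)$ vanishes.
\end{proof}

\begin{pro}\label{separated}
For every $x\in X$ and every compact $A_x$-module $c$ there is an $n$ such that each morphism $c\to A_x$ which factors through $\xi_x^{\otimes n}$ is zero.
\end{pro}
\begin{proof}
For $x=\m_0,\m_p,\m_\ell$, the module $I_x^{\otimes n}$ lies in $\T^{\leq-n}$. By \eqref{weights}, $\hom(c,I_x^{\otimes n})=0$ for large $n$. For $x=\m_\alpha$ we have $I_x^{\otimes n}=B_\alpha(-n)$, and the same vanishing holds because $\pi^{i,j}(B_\alpha)=0$ for $i>j$. For $x=\e_\alpha$ we have $I_x=0$.

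Let $x=\e_\ell$. A morphism $c\to E_\ell$ which factors through $\xi_x^{\otimes n}$ factors through $g^{\otimes n}$ for some $x$-null $g:d\to E_\ell$. Its realization thus factors through $(\tau^{\geq1}\reet(d))^{\otimes n}$, which has cohomology in degrees $\geq n$. Choose $n$ above the cohomological degrees of $\reet(c)$. Then the realization of the morphism is zero, and \eqref{realization} is faithful on compact objects.
\end{proof}

\section{Nilpotence}

We treat finite coefficients first.

\begin{pro}\label{nil-finite}
Let $x$ be $\m_p$ (with $p>0$), $\m_\ell$ or $\e_\ell$, and let $g$ be $x$-null. Then $g^{\otimes n}\otimes\Gamma_x=0$ for some $n$. If $\F$ has finite transcendence degree, $n$ can be chosen independently of $g$.
\end{pro}
\begin{proof}
Let $x=\m_p$ or $\m_\ell$. By Lemma~\ref{shape} we may assume that the source $d$ of $g$ is negative. By (M5) it suffices to treat fields of finite transcendence degree.

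We claim that $\pi^{\bullet,j}(\Gamma_x)=0$ for large $j$. For $\m_p$ this follows from (M3). If $G_\F$ has finite $\ell$-cohomological dimension, then multiplication by $\beta$ is bijective in large weights by (M1) and (M2), and the claim follows. By (M4), the only other case is $\ell=2$ and $\sqrt{-1}\notin\F$. There the subgroup $G'=G_{\F(\sqrt{-1})}$ has finite $2$-cohomological dimension, and $\rho$ is the class of the extension
\begin{equation}\label{gysin}
0\to\Z/2\to\Z/2[G_\F/G']\to\Z/2\to0.
\end{equation}
So multiplication by $\rho$ on the groups $\pi^{\bullet,j}((\Z/2)/\beta)=\Hm^j(G_\F,\Z/2)$ is bijective for large $j$. This proves the claim.

The claim passes to shifts, twists, cones and summands, and hence to $\Gamma_x\otimes\Gamma_x^\vee$. Choose $n$ with $\pi^{\bullet,j}(\Gamma_x\otimes\Gamma_x^\vee)=0$ for $j\geq n$. The module $d^{\otimes n}$ is built from shifts of $A_x(-j)$ with $j\geq n$. Therefore
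\[
\hom(d^{\otimes n}\otimes\Gamma_x,\Gamma_x)=\hom(d^{\otimes n},\Gamma_x\otimes\Gamma_x^\vee)=0.
\]

Now let $x=\e_\ell$, and put $C=\reet(\Gamma_x)$. By Lemma~\ref{shape} and the faithfulness of \eqref{realization}, it suffices to prove $h^{\otimes n}\otimes C=0$ for morphisms $h:D\to\Z/\ell$, where $D$ is bounded with finite cohomology in degrees $\geq1$. Such an $h$ is inflated from the group of a finite Galois extension of $\F$ \cite[6.4 and the proof of 6.5]{Gal}. That extension is defined over a finitely generated subfield, so again we may assume that $\F$ has finite transcendence degree. The morphism in question lies in
\[
\Hm^0\bigl(G_\F,(D^\vee)^{\otimes n}\otimes C^\vee\otimes C\bigr).
\]
The coefficients have cohomology in degrees $\leq s-n$, with $s$ depending only on $C$. If $G_\F$ has finite $\ell$-cohomological dimension, the group vanishes for all $n$ beyond a bound independent of $D$. In the remaining case, \eqref{gysin} shows that $C$ is a shift of $\Z/2[G_\F/G']$, and Shapiro's lemma lets us replace $G_\F$ by $G'$.
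\end{proof}

With rational coefficients we obtain a uniform exponent only under an assumption.

\begin{hyp}\label{bounded}
There is an integer $N$ such that, for all $n>0$, the group $\Hm^{m,n}(\F,\Q)$ vanishes unless $1\leq m\leq N$.
\end{hyp}

\begin{rmk}\label{known}
With rational coefficients, extension of the base field is faithful on compact Tate motives. For finite separable extensions one uses the trace, and purely inseparable extensions induce equivalences \cite[8.1]{CD3}. By (M5) this covers algebraic extensions. Over an algebraically closed field one uses (M5) and specializes at a rational point.

The case $N=1$ of Hypothesis~\ref{bounded} is \cite[Hypothesis~6.6]{Gal}. By the theorems of Quillen, Borel and Harder it holds if the field is the algebraic closure $k$ of a finite or global field \cite[6.8]{Gal}. The localization sequence for $\mathbb{A}^1_k$ gives
\[
\Hm^{m,n}(k(t),\Q)\cong\Hm^{m,n}(k,\Q)\oplus\bigoplus_{a\in k}\Hm^{m-1,n-1}(k,\Q).
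\]
Hence the hypothesis holds, with $N=2$, for every subfield of $k(t)$.
\end{rmk}

\begin{pro}\label{nil-rational}
Over any field, every $\m_0$-null morphism $g$ is nilpotent. Under Hypothesis~\ref{bounded} we have $g^{\otimes(N+1)}=0$.
\end{pro}
\begin{proof}
We may assume that the source $d$ of $g$ is negative.

Suppose first that the hypothesis holds. By \cite[1.4]{Lev}, there is a bounded t-structure on $\dtm(\F,\Q)$ whose heart consists of the iterated extensions of Tate twists, and the cohomology objects of $d$ involve only the $\Q(j)$ with $j<0$. So $\hom(\tau^{\leq0}d,\Q)=0$, and $g$ factors through $\tau^{\geq1}d$. The object $(\tau^{\geq1}d)^{\otimes(N+1)}$ is an iterated extension of objects $\Q(-j)[-i]$ with $j>0$ and $i>N$. For these, $\hom(\Q(-j)[-i],\Q)=\Hm^{i,j}(\F,\Q)=0$.

In general we may assume that $\F$ is algebraically closed, by Remark~\ref{known}. Let $k\subset\F$ be the algebraic closure of the prime field. By (M5) there are a smooth connected affine $k$-variety $Y$, a point $a\in Y(\F)$, and a morphism $\tilde g:\tilde d\to\Q$ in $\DM(Y,\Q)$ with $a^*\tilde g=g$, where $\tilde d$ is built from finitely many $\Q(j)[i]$ with $j<0$. Choose $b\in Y(k)$. By the first part, $b^*\tilde g$ is nilpotent.

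View $a$ and $b$ as rational points of $Y_\F$. If they differ, they lie on an irreducible curve \cite[\S6, Lemma]{Mum}. Proposition~\ref{moving}, applied to the normalization of this curve, shows that $a^*\tilde g$ is nilpotent.
\end{proof}

\section{Classification of smashing ideals}

\begin{con}
In this section $\F$ is arbitrary, and $e\xrightarrow{\varepsilon}\Z\xrightarrow{\eta}f$ is an idempotent triangle in $\T$.
\end{con}

\begin{lem}\label{nakayama}
Let $x\in X$.
\begin{enumerate}
\item If $e\otimes\kappa_x=0$, then $e\otimes A_x=0$. Hence $e\otimes M=0$ for every $A_x$-module $M$.
\item If $f\otimes\kappa_x=0$, then $f\otimes\Gamma_x=0$.
\end{enumerate}
\end{lem}
\begin{proof}
We extend scalars to $\Mod(A_x)$ and keep the notation for the idempotent triangle.

(1) The morphism $e\otimes\xi_x$ is invertible. Thus so is $e\otimes\xi_x^{\otimes n}$, and $\varepsilon$ factors through $\xi_x^{\otimes n}$ for every $n$. By Proposition~\ref{separated}, $\varepsilon$ is a phantom. Then $\varepsilon\otimes e:e\otimes e\to e$ is both a phantom and an isomorphism, which forces $e=0$.

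(2) For real points there is nothing to prove. For the others, note that $\xi_x\otimes f$ is invertible. As the unit is compact, $\eta$ factors through $g\otimes f$ for some $x$-null $g$. By Propositions~\ref{nil-finite} and~\ref{nil-rational}, $\eta^{\otimes n}\otimes\Gamma_x=0$ for some $n$. Since $f\otimes\eta^{\otimes n}$ is invertible, we get $f\otimes\Gamma_x=0$.
\end{proof}

\begin{lem}\label{admissible}
The subset $\Supp(e)$ is admissible.
\end{lem}
\begin{proof}
Let $y$ be a specialization of $x$, and suppose $e\otimes\kappa_y=0$. We must show $e\otimes\kappa_x=0$, and may assume $x\neq y$. If $x\neq\m_0$, then $\kappa_x$ is an $A_y$-module, and Lemma~\ref{nakayama}(1) applies.

Let $x=\m_0$, and assume for contradiction that $x\in\Supp(e)$. Then $f\otimes\Q=0$ by Lemma~\ref{nakayama}(2). So $\eta$ is killed by a positive integer $q$, and hence so is the identity of $f$. There are two cases.
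\begin{itemize}
\item Let $y=\m_\ell$, allowing $\ell=p$. Then $e\otimes\Z/\ell=0$, so $f\otimes\Z/\ell^r\cong\Z/\ell^r$ for all $r$.
\item Let $y=\e_\ell$. The \'etale realization of $e$ in $\D(\Z/\ell)$ vanishes, hence so does its realization in $\D(\Z/\ell^r)$. Thus $f$ realizes to $\Z/\ell^r$ for all $r$.
\end{itemize}
In both cases $q$ kills $\Z/\ell^r$ for all $r$, which is absurd.

Finally, suppose $\e_\alpha\in\Supp(e)$. Then the algebra
\[
f\otimes\kappa_{\e_\alpha}=\varinjlim_{U\ni\alpha}f\otimes B_U[\beta^{-1}]
\]
is zero. Its unit already vanishes for some $U$, and then $\e_{\alpha'}\in\Supp(e)$ for all $\alpha'\in U$. The same argument with the algebras $B_U/\beta$ applies to $\m_\alpha$.
\end{proof}

\begin{thm}\label{telescope}
Let $\F$ be any field. Passing to the generated localizing ideal, and then to its support, defines isomorphisms of ordered sets
\[
\left\{\begin{array}{c}\text{tt-ideals of}\\ \dtm(\F,\Z)\end{array}\right\}
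\xrightarrow{\ \sim\ }
\left\{\begin{array}{c}\text{smashing ideals of}\\ \DTM(\F,\Z)\end{array}\right\}
\xrightarrow{\ \sim\ }
\left\{\begin{array}{c}\text{admissible}\\ \text{subsets of }X\end{array}\right\}.
\]
\end{thm}
\begin{proof}
The second map is well defined by Lemma~\ref{admissible}, and it preserves inclusions. Consider two idempotent triangles with $\Supp(e)\subset\Supp(e')$. If $x\notin\Supp(e)$, then $e\otimes\Gamma_x=0$ by Lemma~\ref{nakayama}(1). If $x\in\Supp(e)$, then $f'\otimes\kappa_x=0$, so $f'\otimes\Gamma_x=0$ by Lemma~\ref{nakayama}(2). Lemma~\ref{conservative} now gives $e\otimes f'=0$. Thus the second map reflects inclusions, as does the first. The composite is surjective because every admissible set is a union of supports of basic objects.
\end{proof}

\begin{rmk}
For a subring $R\subset\Q$, the category $\DTM(\F,R)$ is the quotient of $\T$ by a compactly generated ideal. Its smashing ideals correspond to those of $\T$ which contain that ideal, so it satisfies the telescope conjecture as well. For example, $\DTM(\F,\Q)$ has exactly two smashing ideals.
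\end{rmk}

\section{tt-primes}

The tt-spectrum can be read off from Theorem~\ref{telescope}. The answer agrees with \cite{Gal,BG,SS} wherever those results apply.

\begin{cor}\label{primes}
The map $x\mapsto\mathfrak{P}_x=\{M\in\dtm(\F,\Z)\mid M\otimes\kappa_x=0\}$ is a bijection $X\to\spc(\dtm(\F,\Z))$. The supports of compact objects are the finite unions of basic subsets. So the closed subsets are the intersections of such unions, and the Thomason subsets are the admissible ones.
\end{cor}
\begin{proof}
Each $\mathfrak{P}_x$ is prime by the tensor product formula, and the basic objects tell these primes apart. Let $\mathfrak{P}$ be any prime, and let $Y\neq\emptyset$ be the complement of its support. By Theorem~\ref{telescope}, a compact object lies outside $\mathfrak{P}$ exactly when its support meets $Y$. As $\mathfrak{P}$ is prime, two such supports have a common point in $Y$. It therefore suffices to find a basic subset which meets $Y$ in a single point $x$, for then $\mathfrak{P}=\mathfrak{P}_x$.

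If $Y$ contains some $\m_\ell$, allowing $\ell=p>0$, take $\{\m_\ell\}$. Failing that, if it contains some $\e_\ell$, take $\{\e_\ell,\m_\ell\}$. Failing that, if it contains $\m_0$, take $\Supp(\cone(\rho))$. Otherwise $Y$ consists of real points. Distinct orderings have disjoint basic neighborhoods, so $Y\subset\{\e_\alpha,\m_\alpha\}$ for a single $\alpha$. Take $\Supp((\Z/2)/\beta)$ if $\m_\alpha\in Y$, and $\Supp(\Z/2)$ if not.

A compact object $M$ lies in the tt-ideal generated by the basic objects supported in $\Supp(M)$, and hence in the tt-ideal generated by finitely many of them. This proves the remaining assertions.
\end{proof}

\section{Localizing ideals}

Every singleton $\{x\}\subset X$ is a difference of two Thomason subsets. So there is a Balmer--Favi idempotent $\gamma_x$ \cite{BF,BHS}, and $\Supp(\gamma_x)=\{x\}$. Following \cite{BHS}, we call $\T$ \emph{stratified} if the support $t\mapsto\{x\mid t\otimes\gamma_x\neq0\}$ induces a bijection between localizing ideals and subsets of $X$.

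\begin{lem}\label{criterion}
$\T$ is stratified if and only if the $\kappa_x$ generate $\T$ as a localizing ideal.
\end{lem}
\begin{proof}
If $\T$ is stratified, then the $\gamma_x$ together generate $\T$, and each generates a minimal nonzero localizing ideal. That ideal contains $\kappa_x\cong\gamma_x\otimes\kappa_x$, so it is generated by $\kappa_x$.

Conversely, suppose that the $\kappa_x$ generate. Then an object $t$ generates the same ideal as the $t\otimes\kappa_x$, that is, as the $\kappa_x$ with $x\in\Supp(t)$. Since $\Supp(\kappa_x)=\{x\}$, the map $\Supp$ is a bijection from localizing ideals to subsets. In particular $\gamma_x$ and $\kappa_x$ generate the same ideal, so the two notions of support agree.
\end{proof}

We come to the obstructions. An infinite product of symbols was used by Ayoub to produce a nonzero motive with zero Betti realization \cite[\S2]{Ayo}. We combine many such objects, in the manner of \cite{Nee2,DP} for truncated polynomial rings. The argument for orderings follows Stevenson's treatment of absolutely flat rings \cite{Ste}.

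\begin{thm}\label{failure}
\leavevmode
\begin{enumerate}
\item If $\F$ has infinite transcendence degree, then $\T$ is not stratified, and it has exactly $2^{2^{|\F|}}$ Bousfield classes. That many classes are already represented by rational Tate motives $t$ with $\Supp(t)=\emptyset$.
\item If $\F$ has uncountably many orderings, then $\T$ is not stratified.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The transcendence degree is $\lambda=|\F|$. Index a transcendence basis $(z_i)$ by the set $\Theta=\lambda\times\{0,1\}\times\mathbb{N}$. For $S\subset\Theta$ define
\[
N_S=\varinjlim_{J\subset S\text{ finite}}\Q(1)[1]^{\otimes J},
\]
the infinite tensor product of the morphisms $\{z_i\}:\Q\to\Q(1)[1]$, $i\in S$. It has the following properties.
\begin{itemize}
\item If $S$ is infinite, then $\Supp(N_S)=\emptyset$. Indeed, $N_S$ is rational, and each $\{z_i\}$ maps to zero in $\pib(\kappa_{\m_0})$.
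\item If $S\cap S'$ is infinite, then $N_S\otimes N_{S'}=0$. Indeed, adjoining an index $i\in S\cap S'$ multiplies by $\{z_i,z_i\}=\{z_i,-1\}$, which is rationally zero.
\item $N_S\otimes N_{\Theta\setminus S}=N_\Theta$ is nonzero. To see this, extend a monomial valuation to a valuation $v$ of $\F$ for which the $v(z_i)$ are linearly independent. The elements $v(a)$ and $v(1-a)$ are always linearly dependent. So $\{a_1,\dots,a_n\}\mapsto v(a_1)\wedge\dots\wedge v(a_n)$ is well defined on $\KM_n(\F)\otimes\Q$, with values in the exterior power of the rationalized value group. Hence symbols in distinct $z_i$ are nonzero, and so is $\Q\to N_\Theta$.
\end{itemize}
A nonzero object killed by all the $\kappa_x$ shows that these do not generate $\T$. So $\T$ is not stratified.

For a function $\phi:\lambda\to\{0,1\}$ let $S_\phi=\{(i,\phi(i),n)\mid i\in\lambda,\ n\in\mathbb{N}\}$. If $\phi\neq\psi$, then $S_\phi\setminus S_\psi$ is infinite. For a set $\Sigma$ of such functions put $t_\Sigma=\bigoplus_{\phi\in\Sigma}N_{S_\phi}$. Then $t_\Sigma\otimes N_{\Theta\setminus S_\psi}\neq0$ if and only if $\psi\in\Sigma$. This gives $2^{2^\lambda}$ distinct Bousfield classes. On the other hand, by (M1) a skeleton of $\dtm(\F,\Z)$ has at most $\lambda$ morphisms. By \cite[3.1]{IK}, this bounds the number of Bousfield classes by $2^{2^\lambda}$.

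(2) By (1) we may assume that $\F$ is countable. Then $O$ is an uncountable compact metrizable space, so it has a nonempty closed subset $P$ without isolated points. The $\Lambda$-module of continuous functions $P\to\Z/2$ has no simple submodule. Hence neither does its injective hull $J$. The objects $t$ with
\[
\hom_\Lambda(\pib(t\otimes B),J)=0
\]
form a localizing ideal which does not contain $\Z$. We check that it contains every $\kappa_x$. If $x$ is not real, then $\kappa_x\otimes B=0$. If $x$ is a real point over $\alpha$, then $\kappa_x\otimes B_U=0$ for every clopen $U$ not containing $\alpha$. So $\pib(\kappa_x\otimes B)$ is killed by a maximal ideal of $\Lambda$, and it has no nonzero map to $J$. We conclude by Lemma~\ref{criterion}.
\end{proof}

\begin{thm}\label{success}
Let $\F$ have finite transcendence degree and countably many orderings.
\begin{enumerate}
\item The map $\LL\mapsto\bigl(\Supp(\LL)\setminus\{\m_0\},\ \LL\cap\DTM(\F,\Q)\bigr)$ is a bijection from the localizing ideals of $\T$ to the pairs formed by a subset of $X\setminus\{\m_0\}$ and a localizing ideal of $\DTM(\F,\Q)$.
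\item Under Hypothesis~\ref{bounded}, $\T$ is stratified.
\end{enumerate}
\end{thm}
\begin{proof}
Let $x$ be a point which is not real, and assume Hypothesis~\ref{bounded} if $x=\m_0$. We first show that $\Gamma_x$ lies in the localizing ideal generated by $\kappa_x$.

As $\F$ is countable, so are $\pib(A_x)$ and $\pib(I_x)$. Thus $I_x$ is built from countably many cells, and it is a sequential colimit of compact $A_x$-modules. By the uniform statements in Propositions~\ref{nil-finite} and~\ref{nil-rational}, the morphism $\xi_x^{\otimes n}\otimes\Gamma_x$ is a phantom for some $n$. So $\xi_x^{\otimes2n}\otimes\Gamma_x$ is a composite of two phantoms
\[
I_x^{\otimes2n}\otimes\Gamma_x\to I_x^{\otimes n}\otimes\Gamma_x\to\Gamma_x.
\]
Its source is a sequential colimit of compact objects. The telescope triangle shows that the first phantom factors through a sum of compact objects, on which the second vanishes. Hence the composite is zero, and $\Gamma_x$ is a summand of $\cone(\xi_x^{\otimes2n})\otimes\Gamma_x$. This is a finite iterated extension of $\kappa_x$-modules, as required.

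Let $\LL_0$ be the localizing ideal generated by the $\kappa_x$ with $x\neq\m_0$. We claim that it contains $\Z/\ell$ for all primes $\ell$. For $\ell=p$ we have just proved this. For $\ell\neq p$, recall that the fiber of $M\to M[\beta^{-1}]$ lies in the localizing ideal generated by $M/\beta$, and similarly for $\rho$. So $\LL_0$ contains $\Z/\ell\otimes\cone(\rho)$ and every $B_\alpha$, and it remains to show $B\in\LL_0$ when $O\neq\emptyset$.

Let $\Omega\subset O$ be the union of the clopen $U$ with $B_U\in\LL_0$. By compactness, every clopen subset of $\Omega$ has this property. If $O\setminus\Omega$ is nonempty, it has an isolated point $\alpha$, being countable and compact. Choose a clopen $U$ with $U\setminus\Omega=\{\alpha\}$. The fiber of $B_U\to B_\alpha$ is the colimit of the $B_{U\setminus U'}$ over the clopen neighborhoods $U'\subset U$ of $\alpha$, so it lies in $\LL_0$. Then $B_U\in\LL_0$, a contradiction. This proves the claim.

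It follows that $\Q/\Z\in\LL_0$. For any $t$, the object $t\otimes\Q/\Z$ therefore lies in the ideal generated by the $\kappa_x$ with $x\in\Supp(t)\setminus\{\m_0\}$. So these $\kappa_x$, together with $t\otimes\Q$, generate the same localizing ideal as $t$. This shows that the map in (1) is injective. Given a pair $(Y,\LL')$, the ideal generated by $\LL'$ and the $\kappa_x$ with $x\in Y$ maps to it. Indeed, these $\kappa_x$ are rationally zero, and $\Supp(\LL')\subset\{\m_0\}$.

Under Hypothesis~\ref{bounded}, the ideal generated by $\kappa_{\m_0}$ contains $\Gamma_{\m_0}=\Q$. So the $\kappa_x$ generate $\T$, and (2) follows from Lemma~\ref{criterion}.
\end{proof}

With Remark~\ref{known} we obtain an unconditional statement.

\begin{cor}
Let $k$ be the algebraic closure of a global field, and let $\F$ be a subfield of $k(t)$. Then $\DTM(\F,\Z)$ is stratified if and only if $\F$ has countably many orderings.\qed
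\end{cor}

\begin{exa}
Integral Tate motives are stratified over finite fields, over global fields, and over $\Q(\sqrt{-1})(t)$ and $\overline{\Q}(t)$. They are not stratified over $\Q(t)$, over the field of totally real algebraic numbers, or over any uncountable field. The telescope conjecture holds in all these cases.
\end{exa}

\appendix
\section{Moving a point along a curve}

Here we supply the geometric step in the proof of Proposition~\ref{nil-rational}. The field $\F$ is algebraically closed, and coefficients are rational.

Following Kimura, call $Z\in\DM(\F,\Q)$ \emph{odd} if $\Sym^nZ=0$ for some $n$. We use these properties.
\begin{itemize}
\item The objects $\Q[1]$ and $\Q(1)[1]$ are odd. So is the summand $M_1(\overline{C})$ in the motive $\Q\oplus M_1(\overline{C})\oplus\Q(1)[2]$ of a smooth connected projective curve \cite[4.2]{Kim}.
\item Duals of odd objects are odd, and so is a tensor product of an odd number of odd objects \cite[5.10]{Kim}.
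\item An extension of odd objects is odd \cite{Gul}.
\item If $Z$ is odd, then every morphism $v:Z\to\Q$ is nilpotent. Indeed, $v^{\otimes n}$ is invariant under permutations, so it factors through $\Sym^nZ$.
\end{itemize}

\begin{pro}\label{moving}
Let $C$ be a smooth connected affine curve over $\F$, and let $a,b\in C(\F)$. Let $h$ be a morphism in the thick subcategory of $\DM(C,\Q)$ generated by the Tate twists. If $b^*h$ is nilpotent, then so is $a^*h$.
\end{pro}
\begin{proof}
Replacing $h$ by a tensor power, we may assume $b^*h=0$. Let $q:C\to\spec(\F)$ be the structure morphism, and let $R=q_*\Q$. This is an algebra in $\DM(\F,\Q)$, dual to the motive of $C$. The points $a$ and $b$ define two augmentations $R\to\Q$. The symmetric monoidal functor
\[
\Phi:\Mod(R)\to\DM(C,\Q),\qquad M\mapsto q^*M\otimes_{q^*R}\Q,
\]
sends $R(j)$ to $\Q(j)$. By adjunction it is bijective on morphisms between shifts of these objects. So it is an equivalence between the thick subcategories they generate, and $h\cong\Phi(h')$ for some $h'$. The composites $a^*\Phi$ and $b^*\Phi$ are the extensions of scalars along the two augmentations.

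Form the pushout of algebras $P=\Q\otimes_{a,R,b}\Q$. The two composites $R\to P$ agree, so
\[
a^*h\otimes P\cong h'\otimes_RP\cong b^*h\otimes P=0.
\]
Write $a^*h:M\to N$, and let $w:M\otimes N^\vee\to\Q$ be its adjoint. We have shown that the composite of $w$ with the unit $\Q\to P$ is zero.

Let $\overline{R}$ be the cone of the unit $\Q\to R$. The skeleta of the bar construction present $P$ as a sequential colimit of objects $P_r$, with
\[
P_0=\Q,\qquad\cone(P_{r-1}\to P_r)\cong\overline{R}^{\otimes r}[r].
\]
The source of $w$ is compact, so $w$ factors through the fiber $Z_r$ of $\Q\to P_r$ for some $r$. It remains to see that $Z_r$ is odd, since then $w$, and with it $a^*h$, is nilpotent.

The object $\overline{R}$ is dual to the reduced motive $\widetilde{M}(C)$. If the smooth completion $\overline{C}$ has $s\geq1$ points at infinity, the Gysin triangle yields a triangle
\[
\Q(1)[1]^{\oplus(s-1)}\to\widetilde{M}(C)\to M_1(\overline{C}).
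\]
Hence $\overline{R}$ is odd. Now $Z_r$ is an iterated extension of the objects $\overline{R}^{\otimes i}[i-1]$ for $1\leq i\leq r$. Each of these is a tensor product of $2i-1$ odd objects, so $Z_r$ is odd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} J.~K. Arason, \emph{Primideale im graduierten Wittring und im mod 2 Cohomologiering}, Math. Z. 145 (1975).

\bibitem{Ayo} J.~Ayoub, \emph{Motives and algebraic cycles: a selection of conjectures and open questions}, in: Hodge theory and $L^2$-analysis, International Press, 2017.

\bibitem{Bal} P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. 588 (2005).

\bibitem{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. 102 (2011).

\bibitem{BG} P.~Balmer and M.~Gallauer, \emph{Three real Artin--Tate motives}, Adv. Math. 406 (2022).

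\bibitem{BHS} T.~Barthel, D.~Heard and B.~Sanders, \emph{Stratification in tensor triangular geometry with applications to spectral Mackey functors}, Camb. J. Math. 11 (2023).

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

\bibitem{CD1} D.-C. Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{CD2} D.-C. Cisinski and F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016).

\bibitem{CD3} D.-C. Cisinski and F.~D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., extra volume (2015).

\bibitem{DP} W.~G. Dwyer and J.~H. Palmieri, \emph{The Bousfield lattice for truncated polynomial algebras}, Homology Homotopy Appl. 10 (2008).

\bibitem{Gal} M.~Gallauer, \emph{tt-geometry of Tate motives over algebraically closed fields}, Compos. Math. 155 (2019); arXiv:1708.00834.

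\bibitem{GL} T.~Geisser and M.~Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. 139 (2000).

\bibitem{Gul} V.~Guletski\u{\i}, \emph{Finite-dimensional objects in distinguished triangles}, J. Number Theory 119 (2006).

\bibitem{Hrb} M.~Hrbek, \emph{Telescope conjecture via homological residue fields with applications to schemes}, arXiv:2311.00601.

\bibitem{IK} S.~B. Iyengar and H.~Krause, \emph{The Bousfield lattice of a triangulated category and stratification}, Math. Z. 273 (2013).

\bibitem{Kel} B.~Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. 84 (1994).

\bibitem{Kim} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem{Kra} H.~Krause, \emph{Smashing subcategories and the telescope conjecture---an algebraic approach}, Invent. Math. 139 (2000).

\bibitem{Lev} M.~Levine, \emph{Tate motives and the vanishing conjectures for algebraic $K$-theory}, in: Algebraic $K$-theory and algebraic topology, Kluwer, 1993.

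\bibitem{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Nee1} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).

\bibitem{Nee2} A.~Neeman, \emph{Oddball Bousfield classes}, Topology 39 (2000).

\bibitem{Pet} T.~J. Peter, \emph{Prime ideals of mixed Artin--Tate motives}, J. K-Theory 11 (2013).

\bibitem{Rub} D.~Rubinstein, \emph{Stratification of derived categories of Tate motives}, arXiv:2406.13088.

\bibitem{Sch} C.~Scheiderer, \emph{Real and \'etale cohomology}, Lecture Notes in Math. 1588, Springer, 1994.

\bibitem{SS} J.~P. Schemeil and F.~Sparks, \emph{Tate and Artin--Tate motivic tensor-triangular geometry}, arXiv:2610.40806.

\bibitem{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

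\bibitem{Ste} G.~Stevenson, \emph{Derived categories of absolutely flat rings}, Homology Homotopy Appl. 16 (2014).

\bibitem{Voe1} V.~Voevodsky, \emph{A nilpotence theorem for cycles algebraically equivalent to zero}, Int. Math. Res. Not. (1995).

\bibitem{Voe2} V.~Voevodsky, \emph{On motivic cohomology with $\mathbf{Z}/l$-coefficients}, Ann. of Math. 174 (2011).

\bibitem{Voi} C.~Voisin, \emph{Remarks on zero-cycles of self-products of varieties}, in: Moduli of vector bundles, Dekker, 1996.

\end{thebibliography}

\end{document}
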